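\documentclass[leqno, 11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ro}{\operatorname{Ro}}
\numberwithin{equation}{section}

\begin{document}

\title{Exotic 4-manifolds and connected sums with $S^1\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato, Sasahira and Wang showed that an exotic pair of spin $4$-manifolds stays exotic after connected sum with copies of $S^1\times S^3$, provided that the Donaldson invariant vanishes on exactly one of the two. We remove the gauge theoretic hypothesis when the fundamental group is freely indecomposable and not infinite cyclic, and also when one of the manifolds is symplectic with residually finite fundamental group. We then show that it cannot be removed in general. There is an exotic pair of closed spin $4$-manifolds with $b^+>1$ which become diffeomorphic after a single connected sum with $S^1\times S^3$.
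\end{abstract}

\maketitle

\section{Introduction}

The two simplest ways to stabilize a $4$-manifold are connected sum with $S^2\times S^2$ and connected sum with $S^1\times S^3$. The first eventually destroys the difference between homeomorphic orientable manifolds. The second preserves the information in the Donaldson and Seiberg-Witten invariants, and so one expects it to preserve exotic smooth structures. In this paper we prove this expectation for large classes of manifolds, and we show that it is false in general.

Manifolds are connected, oriented and smooth, and diffeomorphisms preserve orientation, unless we say otherwise. An \emph{exotic pair} consists of two closed $4$-manifolds which are homeomorphic but not diffeomorphic. We write
\[
S_m=\#^m(S^1\times S^3).
\]
Our starting point is the following application of the twisted Donaldson invariants.

\begin{theorem}[Kato, Sasahira and Wang {\cite[Theorem 1.2]{KSW}}]\label{KSW}
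Let $Y,Y_1,Y_2$ be closed spin $4$-manifolds with $b^+>1$, and let $m\ge0$.

$(1)$ If $Y$ is a simply connected algebraic surface, then $Y\#S_m$ is not a connected sum of two manifolds with $b^+>0$.

$(2)$ If $(Y_1,Y_2)$ is an exotic pair, and the Donaldson invariant is zero for $Y_1$ and nonzero for $Y_2$, then $(Y_1\#S_m,Y_2\#S_m)$ is an exotic pair.
\end{theorem}

There are parallel statements for the Seiberg-Witten and Bauer-Furuta invariants; see \cite[Proposition 2.2]{OS}, \cite{IL} and \cite[Section 3.2]{KSW}. All of them need an invariant which does not vanish. For simply connected manifolds and $m=1$, part (2) also follows from a proposition of Kawauchi \cite[p.~494]{Ka}, as noted in \cite{KSW}. Uniqueness of connected sum decompositions up to copies of $S^2\times S^2$ is due to Kreck, L\"uck and Teichner \cite{KLT}.

Our first result says that the summand $S_m$ can often be cancelled. A group is \emph{freely indecomposable} if it is not a free product of two nontrivial groups.

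\begin{theorem}\label{cancel}
Let $Y$ be a closed $4$-manifold which satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $Y=P_1\#\cdots\#P_r\#S_n$ with $r\ge1$ and $n\ge0$, where each $\pi_1(P_i)$ is freely indecomposable and not infinite cyclic.
\item[(b)] $\pi_1(Y)$ is residually finite, and some finite cover of $Y$ is symplectic.
\end{itemize}
Then the following hold for every $m\ge0$.

$(1)$ If $Y\#S_m\cong X_1\#X_2$, then $Y\cong X_1'\#X_2'$, where $X_i'$ is obtained from $X_i$ by surgery on circles and has the same intersection form as $X_i$.

$(2)$ If $Y\#S_m\cong Y'\#S_m$ for a closed $4$-manifold $Y'$, then $Y\cong Y'$.
\end{theorem}

Condition (a) holds for all manifolds with finite fundamental group, all aspherical manifolds and all K\"ahler surfaces. For arbitrary fundamental groups we prove the following.

\begin{theorem}\label{covers}
Let $Y_1,Y_2$ be closed $4$-manifolds with $Y_1\#S_m\cong Y_2\#S_m$. For every connected finite cover $\hat Y_2$ of $Y_2$ there is a connected cover $\hat Y_1$ of $Y_1$, of the same degree, such that $\hat Y_1\#S_j\cong\hat Y_2\#S_j$ for some $j$.
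\end{theorem}

The argument which distinguishes the manifolds in Theorem \ref{KSW}(2) does not use the homeomorphism. So it is enough there that the invariant be nonzero on one $n$-fold cover of $Y_2$ and zero on all $n$-fold covers of $Y_1$. The original statement is the case $n=1$.

These results suggest that every exotic pair stays exotic. Our main theorem disproves this, within the class of manifolds of Theorem \ref{KSW}.

\begin{theorem}\label{main}
There are closed spin $4$-manifolds $Y$ and $Y'$ with $b^+>1$ such that:

$(1)$ $Y$ and $Y'$ are homeomorphic;

$(2)$ $Y$ and $Y'$ are not diffeomorphic, with either orientation;

$(3)$ $Y\#(S^1\times S^3)$ and $Y'\#(S^1\times S^3)$ are diffeomorphic.

\noindent Their fundamental group is $\Gamma*\Z$, where $\Gamma$ is a one-ended group.
\end{theorem}

Thus cancellation, which holds for every manifold with fundamental group $\Gamma$, already fails for $\Gamma*\Z$.

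Let us explain the idea. We construct manifolds in which the Rokhlin invariant of a suitable nonseparating hypersurface is a diffeomorphism invariant with values in $\Z/16$, defined up to sign. It equals $1$ for $Y$ and $9$ for $Y'$. A homeomorphism can change it by $8$, because of Freedman's $E_8$ manifold. After we add $S^1\times S^3$, the invariant becomes a vector in $(\Z/16)^2$, defined up to $GL_2(\Z)$. The vectors $(1,0)$ and $(9,0)$ lie in the same orbit, since $9$ and $16$ are coprime.

The work lies in realizing this algebra by an actual diffeomorphism. We attach $2$-handles to an auxiliary boundary component until the necessary spheres can be embedded, and then close the manifold by the reflection group trick. The new handles contribute nothing to a certain twisted intersection form, and for this reason the Rokhlin invariant survives.

Several ingredients come from earlier work. Rokhlin invariants of hypersurfaces were used in this way by Cappell and Shaneson \cite{CS1} and Scharlemann \cite{Sch}; see Galvin \cite{Ga} for the associated homeomorphisms. Working over a quotient of the group ring is the idea of homology surgery \cite{CS2}. The use of an auxiliary piece to absorb geometric obstructions is modelled on a theorem of Hog-Angeloni and Metzler on $2$-complexes \cite{HM}. The reflection group trick is due to Davis \cite{Da}, and it was applied to exotic $4$-manifolds in \cite{DHHRS}.

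\subsection{A question}
The group $\Gamma$ in Theorem \ref{main} is large, and we do not settle the following case.

\begin{question}
Does Theorem \ref{cancel}$(2)$ hold for every closed $4$-manifold with infinite cyclic fundamental group?
\end{question}

Sections 2 and 4 collect background material. Theorems \ref{cancel} and \ref{covers} are proved in Section 3, and Theorem \ref{main} in Section 5.

\section{Review of free products}

\subsection{Subgroups}
Let $F_n$ be the free group on $t_1,\dots,t_n$, and let
\[
\pi=G_1*\cdots*G_r*F_n
\]
be finitely generated. By the Kurosh theorem \cite{Se}, a subgroup $H$ is the free product of a free group and the groups $H\cap gG_ig^{-1}$, where $g$ runs over suitable representatives of the double cosets $H\backslash\pi/G_i$. In particular, a freely indecomposable subgroup of a free product is conjugate into a factor, unless it is infinite cyclic.

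\begin{lemma}\label{kurosh}
Suppose that also $\pi=H_1*\cdots*H_k$, and that each $G_i$ is conjugate into some $H_j$. Then each $H_j$ is the free product of a free group $E_j$ and conjugates of some of the $G_i$. Every nontrivial $G_i$ occurs exactly once, and the ranks of the $E_j$ add up to $n$.
\end{lemma}

\begin{proof}
The group $H_j\cap gH_{j'}g^{-1}$ is trivial unless $j=j'$ and $g\in H_j$. So if $1\ne gG_ig^{-1}\subset H_j$, then $H_jgG_i$ is the only double coset which contributes for $G_i$ to the Kurosh decompositions of $H_1,\dots,H_k$. The statement on ranks follows by comparing first Betti numbers.
\end{proof}

\subsection{Automorphisms and surgery}
Regard the $G_i$ and the $\langle t_j\rangle$ as the factors of $\pi$. An automorphism is \emph{elementary} if it changes only one factor, in one of the following ways: it inverts $t_j$, it replaces $t_j$ by $gt_j$, or it conjugates $G_i$ by $g$. Here $g$ lies in the subgroup generated by the other factors.

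\begin{theorem}[Fouxe-Rabinovitch \cite{FR}; see \cite{Gi}]\label{FR}
An automorphism of $\pi$ which restricts to a conjugation on each $G_i$ is a product of elementary and inner automorphisms.
\end{theorem}

The references assume that the $G_i$ are freely indecomposable and not infinite cyclic. The general case follows. Indeed, extend the automorphism, by the same conjugations, to the free product in which $G_i$ is replaced by $G_i\times\Z/2$. Factor it there, and project back to $\pi$.

\begin{proposition}\label{surgery}
Let $X=P_1\#\cdots\#P_r\#S_n$, where the $P_i$ are closed $4$-manifolds with fundamental groups $G_i$. Suppose that $\pi_1(X)$ is the free product of conjugates of $G_1,\dots,G_r$ and a free group with basis $\gamma_1,\dots,\gamma_n$. Then surgery on disjoint circles representing $\gamma_1,\dots,\gamma_m$, with any framings, gives $P_1\#\cdots\#P_r\#S_{n-m}$.
\end{proposition}

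\begin{proof}
There is an automorphism which is a conjugation on each $G_i$ and sends $t_j$ to $\gamma_j$. Every elementary automorphism is induced by a diffeomorphism of $X$: one exchanges the two feet of a handle $S^3\times[0,1]$, slides one foot along a loop, or slides a summand $P_i$ along a loop. Homotopic links in a $4$-manifold are isotopic. So by Theorem \ref{FR} we may assume that the circles are the standard ones in $S_n$. Surgery on $S^1\times\{pt\}\subset S^1\times S^3$ gives $S^4$ for either framing.
\end{proof}

\section{Cancellation for the indecomposable and symplectic cases}

Let $X$ be a closed $4$-manifold. We call a subgroup $G\subset\pi_1(X)$ \emph{unsplit} if, for every finite union $\Sigma$ of disjoint $3$-spheres in $X$, it is conjugate into the fundamental group of a component of $X\setminus\Sigma$. Equivalently, $G$ fixes a vertex of the tree dual to the preimage of $\Sigma$ in the universal cover. By the Kurosh theorem, a freely indecomposable subgroup which is not infinite cyclic is unsplit.

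\subsection{Symplectic case}
We use the covering argument of Kotschick, Morgan and Taubes \cite{KMT}. The covers are supplied by the next lemma.

\begin{lemma}\label{action}
Let $G$ be infinite, finitely generated and residually finite. Let $H$ be a free factor of $\pi=G*F_m$ which contains no conjugate of $G$. Then there is a finite right $\pi$-set on which $G$ is transitive and $H$ is not.
\end{lemma}

\begin{proof}
Write finitely many generators of $H$ as words in letters from $G\cup\{t_i^{\pm1}\}$. Let $T\subset H\backslash\pi$ be the finite set of cosets of their initial subwords, including the coset $H$. The $G$-orbits which meet $T$ have the form $H_v\backslash G$, $v=1,\dots,l$. By the Kurosh theorem we may choose their base points so that
\[
G=H_1*\cdots*H_l*E
\]
for some subgroup $E$. Some $H_v$ may be trivial, and none equals $G$.

Choose finite quotients $Q_v$ of $H_v$, nontrivial if $H_v$ is nontrivial, and put $\bar G=Q_1*\cdots*Q_l*E$. This group is infinite and residually finite. We can arrange that $T$ injects into $\bigsqcup_vQ_v\backslash\bar G$, since this only requires that the syllables of finitely many reduced words survive.

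Put $q=\prod|Q_v|$. Cover each $Q_v\backslash\bar G$ by $q/|Q_v|$ copies of $\bar G$. This gives a free $\bar G$-set $U$ with finitely many orbits, and the fibre $U_c$ over each $c\in T$ has $q$ elements. Since $\bar G$ is infinite, some equivariant map $U\to\bar G$ is injective on $\bigcup_cU_c$. Choose a finite quotient $\Omega$ of $\bar G$, with more than $q$ elements, into which this set still injects.

Whenever $c$ and $ct_i$ both lie in $T$, choose a bijection $U_c\to U_{ct_i}$. For each $i$, extend these bijections to a permutation of $\Omega$, and let $t_i$ act by it. Then $G$ is transitive on $\Omega$, while every generator of $H$ preserves the proper subset $U_H$.
\end{proof}

\begin{proposition}\label{symp}
If $Y$ satisfies condition {\rm(b)}, then $G=\pi_1(Y)$ is unsplit in $X=Y\#S_m$.
\end{proposition}

\begin{proof}
First note that if $P$ is a closed symplectic $4$-manifold, then $P\#S_j$ is not a connected sum of two manifolds with $b^+>0$. Otherwise $b^+(P)>1$, and $P$ has a nonzero Seiberg-Witten invariant by Taubes \cite{Ta}. By \cite[Proposition 2.2]{OS} so does $P\#S_j$, when the classes of the $j$ standard circles are inserted. This contradicts the vanishing theorem for connected sums \cite{Wi, Ba}.

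We may assume that $G$ is infinite. Suppose first that $Y$ itself is symplectic, and use the symplectic orientation. Cut $X$ along $\Sigma$ and cap off with balls. Since $b^+(X)>0$, one of the resulting manifolds $X_1$ has $b^+>0$. Its fundamental group $H$ is a free factor of $\pi_1(X)$.

If $H$ contains no conjugate of $G$, take the cover of $X$ given by Lemma \ref{action}. It has the form $P\#S_j$, with $P$ a connected cover of $Y$. It also has at least two summands which are finite covers of $X_1$, and each of them has $b^+>0$. This is a contradiction.

In general, the symplectic cover $\hat Y\to Y$ extends to a cover $\hat Y\#S_j\to X$. By the previous case, a subgroup of finite index in $G$ fixes a vertex of the dual tree. So $G$ has a finite orbit, and it fixes a vertex.
\end{proof}

\subsection{Proof of Theorem \ref{cancel}}
In case (b) put $r=1$, $n=0$ and $P_1=Y$. In both cases the groups $G_i=\pi_1(P_i)$ are unsplit in $X=P_1\#\cdots\#P_r\#S_{n+m}$.

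(1) Apply Lemma \ref{kurosh} to $\pi_1(X_1)*\pi_1(X_2)$. Bases of $E_1$ and $E_2$ have $n+m$ elements in total. Choose $m$ of them, and represent each by a circle in the corresponding $X_i$. Surgery on these circles gives a manifold $X_1'\#X_2'$, which is $Y$ by Proposition \ref{surgery}. The circles in $X_i$ form a basis of a free summand of $H_1(X_i;\Z)$, so the surgery does not change its intersection form.

(2) Suppose that $X=Y'\#S_m$, so that $\pi_1(X)=\pi_1(Y')*F_m$. Take for $\Sigma$ the $m$ standard nonseparating spheres of this decomposition. We see that every $G_i$ is conjugate into $\pi_1(Y')$. By Lemma \ref{kurosh} and Proposition \ref{surgery}, surgery on the $m$ standard circles of $Y'\#S_m$ gives $Y$. It also gives $Y'$. \qed

\subsection{Proof of Theorem \ref{covers}}
Call closed manifolds $Z,Z'$ equivalent if $Z\#S_i\cong Z'\#S_j$ for some $i,j$. By the class of a disconnected manifold we mean the class of the connected sum of its components. This is unchanged by oriented surgery on a $0$-sphere.

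Let $n$ be the degree of $\hat Y_2$. For a subgroup $Q$ of the symmetric group on $n$ letters, let $h_Z(Q)$ be the number of homomorphisms $\pi_1(Z)\to Q$ whose associated $n$-fold cover lies in the class of $\hat Y_2$. A cover of $Z\#S_m$ is obtained from the corresponding cover of $Z$ by surgery on $0$-spheres. Therefore
\[
h_{Z\#S_m}(Q)=|Q|^mh_Z(Q),
\]
and so $h_{Y_1}(Q)=h_{Y_2}(Q)$ for all $Q$.

Sort the homomorphisms by their images. Induction on $|Q|$ shows that the numbers of surjective ones also agree. Taking for $Q$ the monodromy group of $\hat Y_2$, we obtain a connected $n$-fold cover $\hat Y_1$ with $\hat Y_1\#S_i\cong\hat Y_2\#S_j$. The two covers have the same Euler characteristic, so $i=j$. \qed

\subsection{Examples}
(1) The fundamental group of a compact K\"ahler surface is freely indecomposable by Gromov \cite{Gr}, and its first Betti number is even. So Theorem \ref{cancel} applies, with no condition on $\pi_1$, $w_2$ or $b^+$.

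(2) The exotic definite manifolds with fundamental group $\Z/2$ in \cite{LLP}, and the exotic aspherical manifolds in \cite{DHHRS}, stay exotic after connected sum with $S_m$. The same is true of any exotic $4$-sphere.

\section{Review of intersection forms and the reflection group trick}

\subsection{Equivariant intersection form}\label{whitney}
We refer to \cite[Chapter 1]{FQ}. Let $Z$ be a spin $4$-manifold with fundamental group $\pi$. It has a hermitian form
\[
\lambda:\pi_2(Z)\times\pi_2(Z)\to\Z\pi,\qquad \lambda(gx,hy)=g\lambda(x,y)h^{-1},
\]
for the involution $\bar g=g^{-1}$. The form of a connected sum is the orthogonal sum of the forms induced from the summands.

Every class $x$ is represented by a generically immersed sphere with trivial normal bundle. Then $\lambda(x,x)=\mu+\bar\mu$, where $\mu$ is the signed sum of the group elements of the double points. If $\lambda(x,x)=0$, the double points are paired by Whitney discs. The same holds for the intersections of two spheres with $\lambda(x,y)=0$, and for all but one of them if $\lambda(x,y)\in\pi$.

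We put no framing condition on Whitney discs, and we allow their interiors to meet the spheres transversely. They can then be chosen disjoint and embedded, by pushing their double points off their boundaries.

\subsection{Twisted signatures}
Let $Z$ be compact and let $\chi:\pi\to U(1)$ be a character. The signature $\sigma_\chi(Z)$ with coefficients twisted by $\chi$ equals $\sigma(Z)$ if $\chi$ is trivial on each boundary component \cite{APS}. We say that $Z$ is \emph{$\chi$-isotropic} if $\chi(\lambda(x,y))=0$ for all $x,y\in\pi_2(Z)$.

\begin{lemma}\label{coiso}
Let $Z$ be closed and $\chi$-isotropic, and put $J=H^2(\pi;\chi)\subset H^2(Z;\chi)$. Then the intersection form on $J$ has signature $\sigma(Z)$. If moreover $H^2(Z;\chi)=H_1\oplus H_2$ is an orthogonal sum and $J=J_1\oplus J_2$ with $J_i\subset H_i$, then $J_i$ and $H_i$ have the same signature.
\end{lemma}

\begin{proof}
By the Hopf exact sequence, $J$ is the annihilator of the spherical classes. So $J^\perp$ is spanned by their Poincar\'e duals, and the hypothesis says that $J^\perp\subset J$. It follows that $J_i$ contains its orthogonal complement in $H_i$. A subspace of a nondegenerate hermitian space which contains its orthogonal complement has the same signature as the whole space.
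\end{proof}

\subsection{The reflection group trick}

\begin{lemma}\label{davis}
Let $C$ be a compact spin $4$-manifold built from handles of index at most $2$. There are a closed spin $4$-manifold $B\supset C$ and a retraction $r:B\to C$ such that:

$(1)$ $\sigma(B)=0$;

$(2)$ $\pi_1(B)$ is one-ended;

$(3)$ if $C$ is $\chi$-isotropic, then $B$ is $(\chi\circ r_*)$-isotropic.
\end{lemma}

\begin{proof}
We use the construction of Davis \cite{Da}; see \cite[Section 3]{DHHRS}. The cells dual to a smooth flag triangulation of $\partial C$ make $C$ a manifold with corners. Let $f_1,\dots,f_k\ge0$ be defining functions of its faces of codimension one, and put
\[
B=\{(p,y)\in C\times\R^k \ ;\ y_i^2=f_i(p)\text{ for all }i\},\qquad r(p,y)=p.
\]
This is a union of $2^k$ copies of $\pm C$, called chambers. The equations are regular, so $TB$ is stably isomorphic to $r^*TC$, and $B$ is spin. The reflection in $y_1$ reverses the orientation, which gives (1).

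The manifold $B$ is the quotient of the Davis manifold by the commutator subgroup of the associated right-angled Coxeter group. The Davis manifold is an infinite increasing union of chambers, each attached to the preceding ones along a $3$-ball; see \cite[Remark 10.6]{Da} and \cite[Section 3.2]{DHHRS}. So $\pi_1(B)$ is infinite. Moreover, for $j\ge2$ the group $H_j(\tilde B)$ of the universal cover is the direct sum of the groups $H_j(\tilde C)$ of the lifted chambers. In particular $H^1_c(\tilde B)\cong H_3(\tilde B)=0$, which gives (2).

It also follows that $\pi_2(B)$ is generated by spheres in the interiors of chambers. Spheres in different chambers are disjoint, and $r$ identifies each chamber with $\pm C$. This gives (3).
\end{proof}

\section{Failure of cancellation for the general case}

\subsection{Buffers}
Let $a$ generate $\pi_1(S^1\times D^3)$, and put
\[
\Delta=1-2(a+a^{-1})\in\Z[a^{\pm1}].
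\]
We use two properties of this polynomial. The number $2$ is invertible modulo $\Delta$, and $\Delta$ has a root $\zeta$ on the unit circle.

\begin{definition}
A buffer is a manifold $C$ obtained from $S^1\times D^3$ by finitely many operations of the following two kinds. A finite sequence of them is called an enlargement.
\begin{itemize}
\item[(E1)] Attach $0$-framed $2$-handles along a link which lies in a $3$-ball of the boundary and has vanishing linking numbers.
\item[(E2)] In a solid torus of the boundary whose core represents $a$, take a $0$-framed unlink of two components. Clasp one component with the other so that their equivariant linking number becomes $\Delta$, and attach $2$-handles along them.
\end{itemize}
\end{definition}

A buffer is spin and has fundamental group $\langle a\rangle$. Its boundary is connected and carries $a$. The new classes in $\pi_2$ are represented in the union of a collar and the new handles, so they are orthogonal to the old classes. The form $\lambda$ vanishes on the new classes of (E1). The new classes $u,u'$ of (E2) satisfy
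\[
\lambda(u,u)=\lambda(u',u')=0,\qquad\lambda(u,u')=\Delta.
\]
In particular all values of $\lambda$ on $\pi_2(C)$ are divisible by $\Delta$.

In this subsection and the next, $Z=Z'\#C$ is the interior connected sum of a compact spin $4$-manifold $Z'$ and a buffer. Put $\pi=\pi_1(Z')*\langle a\rangle$, let $I\subset\Z\pi$ be the two-sided ideal generated by $\Delta$, and put
\[
R=\Z\pi/I,\qquad \cH(Z)=R\otimes_{\Z\pi_1(Z')}\pi_2(Z').
\]
There is a surjection $\pi_2(Z)\to\cH(Z)$ which kills $\pi_2(C)$ and preserves $\lambda$ modulo $I$. An enlargement of $C$ changes neither $\pi$ nor $\cH(Z)$, and we keep the letters $C$ and $Z$ after it.

\begin{lemma}\label{correct}
Let $(h_{ij})$ be a finite hermitian matrix over $I$ whose diagonal entries have the form $\mu+\bar\mu$ with $\mu\in\Z\pi$. After an enlargement there are $\Z\pi$-linear combinations $z_i$ of the new classes with $\lambda(z_i,z_j)=h_{ij}$.
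\end{lemma}

\begin{proof}
Put $c=a+a^{-1}$, which equals $1/2$ in $R$. If $h_{ii}=\mu+\bar\mu$, then $\tau_{ii}=\mu-c\mu+\bar\mu c$ lies in $I$ and satisfies $\tau_{ii}+\bar\tau_{ii}=h_{ii}$. Put $\tau_{ij}=h_{ij}$ for $i<j$. Write each $\tau_{ij}$, $i\le j$, as a sum of terms $\alpha\Delta\beta$ with $\alpha,\beta\in\Z\pi$. Start with all $z_i=0$. For each term perform (E2) once, and add $\alpha u$ to $z_i$ and $\bar\beta u'$ to $z_j$.
\end{proof}

The next lemma rests on the familiar fact that a link is slice in the trace of its mirror image.

\begin{lemma}\label{remove}
Take finitely many generically immersed spheres with trivial normal bundles in $Z$. Suppose that some of their double points are paired by disjoint embedded Whitney discs. After an enlargement, the spheres can be changed so that exactly the unpaired double points remain. Their normal bundles stay trivial, their classes in $\cH(Z)$ do not change, and spheres which miss the Whitney discs are not moved.
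\end{lemma}

\begin{proof}
A regular neighbourhood of a Whitney disc is a $4$-ball which meets the spheres in embedded discs. Two of these contain the Whitney arcs, and they meet in two points of opposite signs. The others are small transverse discs without double points. So the boundary link has vanishing linking numbers. Since each disc is embedded, it induces the $0$-framing on its boundary.

Join each ball to a $3$-ball in $\partial C$ by a thickened arc which misses the spheres and the other balls and arcs. Remove the balls and the arcs. What remains is diffeomorphic to $Z$, by a map which is the identity outside a small neighbourhood of the removed set. The punctured spheres now end on a link as in (E1). Attach the $2$-handles and fill the punctures with their cores. The Euler numbers do not change, and the homotopy classes change only by new classes of the buffer.
\end{proof}

\subsection{Frames and systems of spheres}
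Fix $N\ge3$. A \emph{frame} in $\cH(Z)$, or in $\pi_2(Z)$, is a tuple $x=(x_1,\dots,x_N)$ with $\lambda(x_i,x_j)=0$ for all $i,j$. Frames $x,y$ are \emph{dual} if the matrix $(\lambda(x_i,y_j))$ is diagonal, with elements of $\pi$ on the diagonal. Two frames are \emph{linked} if they are joined by a finite sequence of frames in which consecutive terms are dual.

A \emph{system} $\cA$ consists of based embedded spheres $A_1,A_1^*,\dots,A_N,A_N^*$ with trivial normal bundles in the interior of $Z$. They are required to be disjoint, except that $A_i$ meets $A_i^*$ in one positive transverse point. The frame of $\cA$ is $([A_1],\dots,[A_N])$ in $\cH(Z)$.

A neighbourhood of $A_i\cup A_i^*$ is a punctured $S^2\times S^2$. Hence surgery on the $A_i$ and surgery on the $A_i^*$ give the same manifold relative to the boundary. We denote it by $Z/\cA$. It satisfies
\[
Z\cong(Z/\cA)\#N(S^2\times S^2).
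\]

\begin{proposition}\label{realize}
$(1)$ If a frame in $\cH(Z)$ has a dual frame, then after an enlargement it is the frame of a system.

$(2)$ Let $\cA,\cB$ be systems, and let $h$ be a diffeomorphism of $Z$ which is the identity near the boundary. Suppose that the frames of $h(\cA)$ and $\cB$ are linked. Then, after an enlargement, $Z/\cA$ and $Z/\cB$ are diffeomorphic relative to the boundary.

$(3)$ If $h$ in $(2)$ is only a homeomorphism, then after an enlargement they are homeomorphic relative to the boundary.
\end{proposition}

\begin{proof}
(1) Lift the two frames to $\pi_2(Z)$. The errors in their intersection numbers lie in $I$. After adding the classes of Lemma \ref{correct}, the lifts are dual frames in $\pi_2(Z)$. Represent them by immersed spheres with trivial normal bundles. By Section \ref{whitney} all unwanted double points are paired by disjoint embedded Whitney discs. Now apply Lemma \ref{remove}.

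(2) Replace $\cA$ by $h(\cA)$, and make it transverse to $\cB$. There is a sequence $x^0,\dots,x^l$ of frames in $\cH(Z)$, with $l\ge5$ and consecutive terms dual, of the form
\[
[A^*],\ [A],\ [A^*],\ \dots,\ [B^*],\ [B],\ [B^*].
\]
Lift it to $\pi_2(Z)$, using the actual homotopy classes for the six displayed terms. By Lemma \ref{correct}, we can add new classes to $x^2,\dots,x^{l-2}$ so that they become frames in $\pi_2(Z)$ with consecutive terms dual. The new classes are orthogonal to $x^1$ and $x^{l-1}$. So the whole sequence now has this property.

Represent $x^0,x^1,x^{l-1},x^l$ by the given embedded spheres, and the other terms by immersed spheres with trivial normal bundles in general position. Pair by disjoint embedded Whitney discs all double points within each family $x^k$. Pair also all intersections between $x^k$ and $x^{k+1}$, except one point for each pair $x^k_i,x^{k+1}_i$. Intersections between other families are ignored.

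Every Whitney disc has a boundary arc on a family $x^k$ with $2\le k\le l-2$. Push the spheres of $x^0$ and $x^l$ off the disc across this arc. These are isotopies of the two families, and they create intersections only between nonconsecutive families.

Apply Lemma \ref{remove}. The families $x^0$ and $x^l$ are not moved, and any two consecutive families now form a system. So surgery on $x^k$ gives the same manifold for all $k$, relative to the boundary. This manifold is $Z/\cA$ for $k=0$ and $Z/\cB$ for $k=l$.

(3) By topological transversality \cite[Section 9.5]{FQ}, we may isotope $h$ so that $h(\cA)$ is transverse to $\cB$. A neighbourhood of their union is a plumbing of normal bundles \cite[Section 9.3]{FQ}, so it has a smooth structure in which both systems are smooth. By Quinn's smoothing theorem \cite[Section 8.2]{FQ}, this structure and the given one near $\partial Z$ extend over the complement of one point of $Z$.

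Removing a point changes neither $\pi$ nor $(\pi_2,\lambda)$. So the proof of (2) applies in this smoothing. All its modifications are supported away from the missing point, and we obtain the homeomorphism.
\end{proof}

\subsection{An algebraic lemma}
Let $F\subset\pi$ be a subgroup. Suppose that $\cH(Z)$ has an orthogonal basis $v_1,\dots,v_N,v_1',\dots,v_N'$ with $\lambda(v_i,v_i)=2$ and $\lambda(v_i',v_i')=-2$. Then
\begin{equation}\label{xy}
x_i=v_i+v_i',\qquad y_i=\tfrac14(v_i-v_i')
\end{equation}
are dual frames. For $w=(w_1,\dots,w_N,w_1',\dots,w_N')\in F^{2N}$ define an isometry $\phi_w$ and a class $e(w)$ by
\[
\phi_w(v_i)=w_iv_i,\qquad\phi_w(v_i')=w_i'v_i',\qquad e(w)=\sum_i([w_i]-[w_i'])\in H_1(F;\Z).
\]
The following is a version of Wall's calculations in unitary groups \cite[Chapter 6]{Wa}.

\begin{lemma}\label{algebra}
If $e(w)=e(\tilde w)$, then $\phi_w(x)$ and $\phi_{\tilde w}(x)$ are linked.
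\end{lemma}

\begin{proof}
We display only the first three entries of a frame; the others do not change. Let $z,z^*$ be frames whose intersection matrix is the identity, and let $c\in\Z[1/2]$. Each term of the sequence
\begin{gather*}
z,\quad z^*,\quad(z_1+cz_3^*,\ z_2,\ z_3-cz_1^*),\\
(z_1^*,\ z_2^*-z_3+cz_1^*,\ z_3^*+z_2),\quad(z_1-cz_2,\ z_2,\ z_3)
\end{gather*}
is a frame, and consecutive terms have the identity as intersection matrix. So adding a $\Z[1/2]$-multiple of one entry of $z$ to another gives a linked frame, and this can be repeated.

Put $p=v_1-v_2'$ and $q=v_2+v_1'$. The frame
\[
(x_1+4y_2,\ x_2-4y_1,\ x_3)=(p+q,\ q-p,\ x_3)
\]
has the identity as intersection matrix with $y$. Two operations as above turn it into $(2p,q,x_3)$. The same works for any two indices. So for all $i,j$ there is a frame $z$ linked to $x$, one of whose entries is a combination of $v_i$ and $v_j'$, and whose other entries involve neither vector. For $i=j$ we take $z=x$.

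Let $g_{ij}(f)\in F^{2N}$ have $f$ in the places of $v_i$ and $v_j'$, and $1$ elsewhere. The corresponding isometry $\phi$ multiplies one entry of $z$ by $f$ and fixes the others. So $z$ and $\phi(z)$ have a common dual, and $\phi(x)$ is linked to $x$.

The elements $w$ for which $\phi_w(x)$ is linked to $x$ form a subgroup of $F^{2N}$. It contains all $g_{ij}(f)$. Taking commutators of two such elements which share exactly one place, we see that it contains $[F,F]^{2N}$. Modulo this group the $g_{ij}(f)$ generate $\ker e$. So the subgroup contains $\ker e$. Applying this to $\phi_{\tilde w}^{-1}\phi_w$ proves the lemma.
\end{proof}

\subsection{Construction of the pair}
Put
\[
K=9(S^2\times S^2)\#K3\#\overline{K3},\qquad N=31.
\]
The intersection form of $K$ is a sum of hyperbolic planes and copies of $\pm E_8$, compatibly with this connected sum. A hyperbolic plane contains orthogonal vectors of squares $2$ and $-2$, and $E_8$ contains eight orthogonal roots. We thus obtain an orthogonal basis $v_1,\dots,v_{31},v_1',\dots,v_{31}'$ of $H_2(K;\Z[1/2])$ with $v_i^2=2$ and $(v_i')^2=-2$. Each vector is integral and lies in one of these summands. We take $v_1,\dots,v_9$ to be the diagonal spheres of the nine copies of $S^2\times S^2$.

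For $d=1,9$ let $V_d$ be the boundary connected sum of tubular neighbourhoods of the first $d$ diagonals, with $V_1\subset V_9$. It is simply connected and spin, and
\[
\sigma(V_d)=d,\qquad M_d:=\partial V_d=\#^d\,\R P^3.
\]
Its exterior $V_d'$ is simply connected, because each diagonal has a transverse sphere which misses the other diagonals. The basis vectors other than $v_1,\dots,v_d$ are orthogonal to $H_2(V_d)$, so they come from $H_2(V_d')=\pi_2(V_d')$.

Do surgery on a $0$-sphere in $K$ which has one point inside $V_1$ and one point outside $V_9$. Take the connected sum with a buffer $C$ outside $V_9$, and put the base point on $\partial C$. We obtain
\[
Z_0=K\#(S^1\times S^3)\#C,\qquad\pi_1(Z_0)=\langle s\rangle*\langle a\rangle,
\]
where $s$ runs once through the new handle. The $v_i,v_i'$ form a basis of $\cH(Z_0)$. Let $x$ be the frame (\ref{xy}).

The hypersurface $M_d$ does not separate $Z_0$. Its fundamental group maps trivially to $\pi_1(Z_0)$, since the punctured $V_d$ is simply connected. Cutting $Z_0$ along $M_d$ gives
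\[
W_d=V_d\#V_d'\#C.
\]
The formulas (\ref{xy}) also define dual frames in $\cH(W_d)$. So Proposition \ref{realize}(1) gives a system $\cA_d\subset W_d$ after an enlargement. We do this for $d=1$ and then for $d=9$, and regard both systems as lying in $Z_0$.

In $W_d$ a path from the base point to $V_d$ passes through the handle. Hence, for a suitable orientation of $s$, the frame of $\cA_d$ in $\cH(Z_0)$ is $\phi_w(x)$, where $w_1=\dots=w_d=s$ and all other entries of $w$ are $1$. In particular
\begin{equation}\label{degree}
e(w)=d[s].
\end{equation}

\begin{proposition}\label{equiv}
After an enlargement the following hold relative to the boundary.

$(1)$ $Z_0/\cA_1$ and $Z_0/\cA_9$ are homeomorphic.

$(2)$ $(Z_0/\cA_1)\#(S^1\times S^3)$ and $(Z_0/\cA_9)\#(S^1\times S^3)$ are diffeomorphic.
\end{proposition}

\begin{proof}
Sliding a simply connected summand around a loop acts trivially on $\pi_1$. For a suitable direction of the loop $g$, it multiplies the classes of that summand by $g$. It fixes the classes of the other summands, since these can be represented away from the loop.

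(1) By Freedman's theorem \cite{Fr, FQ}, one of the chosen positive definite $E_8$ summands of $H_2(K)$ is carried by a topological connected summand of $K$. Slide it around $s$. This gives a homeomorphism $h$ of $Z_0$, equal to the identity near the boundary, which multiplies eight of the $v_i$ by $s$ and fixes the other basis vectors. The frame of $h(\cA_1)$ is $\phi_w(x)$ with $e(w)=9[s]$. Now apply (\ref{degree}), Lemma \ref{algebra} and Proposition \ref{realize}(3).

(2) Form $Z=Z_0\#(S^1\times S^3)=K\#C\#S_2$, taking the new sum away from the systems. Let $F=\pi_1(S_2)$ be free on $s,t$. Since $9$ and $16$ are coprime, there is an automorphism $\alpha$ of $F$ with
\[
[\alpha(s)]=9[s]+16[t]\in H_1(F;\Z).
\]
It is induced by a diffeomorphism of $S_2$ which fixes a ball. This extends by the identity to a diffeomorphism of $Z$ which fixes $a$ and all $v_i,v_i'$.

Follow it by the slide of $\overline{K3}$ around $t^{-1}$, and call the result $h$. The summand $\overline{K3}$ contains $19$ of the $v_i$ and $3$ of the $v_i'$. So the frame of $h(\cA_1)$ is $\phi_w(x)$ with
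\[
e(w)=9[s]+16[t]-(19-3)[t]=9[s].
\]
Apply (\ref{degree}), Lemma \ref{algebra} and Proposition \ref{realize}(2). The homeomorphism of (1) extends over this further enlargement by the identity.
\end{proof}

Enlarge once more so that $b_2(C)\ge4$, and fix $C$. Let $B\supset C$ be given by Lemma \ref{davis}, and put $\Gamma=\pi_1(B)$. We define closed manifolds
\[
Y_d=(Z_0/\cA_d)\cup_{\partial C}(B\setminus\operatorname{int}C),\qquad d=1,9.
\]
They contain $M_d$, and they satisfy
\begin{equation}\label{stable}
Y_d\#31(S^2\times S^2)\cong K\#(S^1\times S^3)\#B.
\end{equation}
So $Y_d$ is spin, and $\pi_1(Y_d)=\Gamma*\langle s\rangle$. Since $B$ retracts onto $C$ and has signature zero, we have $b^+(Y_d)=b^+(B)\ge2$.

\subsection{Computation of the invariant}
Put $Y=Y_d$ and $\pi=\Gamma*\langle s\rangle$. Let $\epsilon:\pi\to\Z$ kill $\Gamma$ and send $s$ to $1$. Let $\chi:\pi\to U(1)$ send $s$ to $1$, and be given on $\Gamma$ by $r_*$ followed by $a\mapsto\zeta$.

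\begin{lemma}\label{isotropic}
The $n$-fold cyclic cover $\hat Y$ of $Y$ determined by $\epsilon$ is $\chi$-isotropic.
\end{lemma}

\begin{proof}
Define $\psi:\Z\pi\to\C(T)$ by $\psi(g)=\chi(g)T^{\epsilon(g)}$, where $T$ is an indeterminate. Apply $\psi$ to the equivariant intersection forms in (\ref{stable}). Since $\Delta(\zeta)=0$, the manifold $B$ is $\chi$-isotropic by Lemma \ref{davis}(3). So the form on the right has rank $b_2(K)=62$. On the left, the summand $31(S^2\times S^2)$ already contributes rank $62$. Hence $\psi\circ\lambda$ vanishes on $\pi_2(Y)$.

The form of $\hat Y$ is obtained from that of $Y$ by keeping only the terms $g$ with $n\mid\epsilon(g)$. Its image under $\chi$ is a sum of coefficients of $\psi\circ\lambda$, and so it vanishes.
\end{proof}

A \emph{cross-section} is a cooriented rational homology $3$-sphere $M\subset Y$ which is dual to $\epsilon$ and for which $\pi_1(M)\to\pi$ is trivial. All spin structures of $Y$ restrict to the same one on $M$. By Rokhlin's theorem, the signature of a compact spin $4$-manifold with this spin boundary defines an invariant $\Ro(M)\in\Z/16$.

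\begin{proposition}\label{rokhlin}
All cross-sections of $Y$ have the same Rokhlin invariant.
\end{proposition}

\begin{proof}
Let $M,M'$ be cross-sections. For large $n$ they have disjoint lifts to $\hat Y$, which cut it into two connected spin cobordisms $U_1,U_2$ between $M$ and $M'$. It suffices to show that $\sigma(U_1)=0$.

The boundary components are rational homology spheres on which $\chi$ is trivial. So the Mayer-Vietoris sequence gives an orthogonal sum
\[
H^2(\hat Y;\chi)=H^2(U_1;\chi)\oplus H^2(U_2;\chi).
\]

By (\ref{stable}), the manifolds $\hat Y$ and $nB\#(S^1\times S^3)$ agree up to simply connected summands. So $\hat\pi=\pi_1(\hat Y)=\Gamma_1*\cdots*\Gamma_n*\Z$, where the $\Gamma_j$ are copies of $\Gamma$. Moreover
\[
J=H^2(\hat\pi;\chi)=\bigoplus_jH^2(\Gamma_j;\chi)
\]
is an orthogonal sum, and each summand carries the form induced from $B$. By Lemmas \ref{coiso} and \ref{davis}, each summand has signature $\sigma(B)=0$.

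Let $G_i\subset\hat\pi$ be the image of $\pi_1(U_i)$. The group $\hat\pi$ acts on the tree dual to the preimage of $\partial U_1$ in the universal cover. The edge stabilizers are trivial, and the quotient is a circle with two vertices. Hence $\hat\pi=G_1*G_2*\Z$.

Each $\Gamma_j$ is one-ended, so it is conjugate into $G_1$ or $G_2$. By Lemma \ref{kurosh}, $G_i$ is the free product of a free group and conjugates of the $\Gamma_j$ with $j\in P_i$, for a partition $\{1,\dots,n\}=P_1\sqcup P_2$. Put $J_i=\bigoplus_{j\in P_i}H^2(\Gamma_j;\chi)$. Classes in $J_1$ vanish on $G_2$, and therefore on $U_2$. So $J_1\subset H^2(U_1;\chi)$, and likewise $J_2\subset H^2(U_2;\chi)$. Lemmas \ref{coiso} and \ref{isotropic} now give
\[
\sigma(U_1)=\sigma_\chi(U_1)=\sigma(J_1)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We take $Y=Y_1$ and $Y'=Y_9$. The maps of Proposition \ref{equiv} extend by the identity over $B\setminus\operatorname{int}C$. This proves (1) and (3).

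With one of its two coorientations, $M_d$ is a cross-section of $Y_d$. Its spin structure extends over $V_d$, so
\[
\Ro(M_d)=\pm d.
\]
Suppose that there is a diffeomorphism $Y_1\to Y_9$, preserving or reversing orientation. Since $\Gamma$ is one-ended, the induced isomorphism sends $\Gamma$ into a conjugate of $\Gamma$. So it preserves $\epsilon$ up to sign, and the image of $M_1$, suitably cooriented, is a cross-section of $Y_9$. Proposition \ref{rokhlin} then gives $9\equiv\pm1\pmod{16}$, which is false. This proves (2). \qed

\end{document}
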